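\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vS}{\vec{S}}
\newcommand{\good}{\mathbf{1}_{\mathrm{good}}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{A Counting Proof of Amortized Cell-Probe Lower Bounds\\
for Dynamic Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof of Ko's amortized
$\Omega\big((\log N/\log\log N)^2\big)$ cell-probe lower bound for
insert-only multiphase Disjointness with bounded error. It yields both
the total-work bound and the trade-off
$t_q=\Omega\big((\log N/\log(t_uw))^2\big)$, with the original parameters
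and hard distribution.

The tools are Markov's inequality, the pigeonhole principle, a greedy
choice and the union bound. No communication game or information theory
is needed. The proof also allows error $1/16$ in place of $2^{-12}$, and
charges insertions only for their writes.
\end{abstract}

% =====================================================================
\section{Introduction}
% =====================================================================

We give an elementary proof that dynamic Disjointness requires
$\Omega\big((\log N/\log\log N)^2\big)$ amortized cell probes per
operation, even if each query may err with constant probability. In this
problem, due to \Patrascu~\cite{Pat10}, sets $S_1,\dots,S_m\subseteq[N]$
are known from the start, a set $X$ grows by insertions, and query $q$
asks whether $S_q$ avoids $X$.

The theorem is due to Ko~\cite{Ko26a}. His proof turns a data structure
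into a three-player protocol that accepts with small probability, and
then studies the inputs conditioned on acceptance. We instead compare
several executions that differ in their last few insertions. If queries
were fast, these executions would supply sets $W_q$ with short
descriptions that meet the sets $S_q$ unusually rarely. A union bound
shows that random sets $S_q$ admit no such $W_q$.

\subsection{Previous work}\label{sec:previous}

\paragraph{Chronograms and cell sampling.}
Fredman and Saks \cite{FS89} classified cells by the time of their last
write, and handled amortization by averaging over windows of operations.
Larsen \cite{Lar12} combined their Chronogram method with cell sampling
\cite{Sie04,PTW10} to prove quadratic-logarithmic bounds for queries with
long answers. For one-bit answers, Larsen, Weinstein and Yu \cite{LWY20}
obtained $\widetilde\Omega(\log^{3/2}N)$.

\paragraph{The 2.5-round framework.}
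Ko reached the quadratic-logarithmic scale for Inner Product \cite{Ko26b}
and Disjointness \cite{Ko26c} through a game in which one player
simulates a query from a sample of cells and another verifies the
simulation. The extension to amortized time and bounded error
\cite{Ko26a} adds a random test that equalizes acceptance probabilities.
Its analysis estimates two entropies and a mutual information after
conditioning on acceptance, passes to a product distribution by Pinsker's
inequality, and ends with an entropic corruption bound.

A later paper \cite{Ko26d} shrinks the query sets to
$\Theta((\log N/\log\log N)^2)$ elements, where the lower bound is tight.
It keeps the game and the equalizing test, and adds a direct sum over
epochs and a covering argument. We do not recover that sparse result. Ko
has also proved the bound for range parity \cite{Ko26e}, by a different
simulation that requires zero error.

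\paragraph{Sources of the present argument.}
We take the hard distribution and the random query time from
\cite{Ko26a}, together with the idea of applying the error guarantee to
each intersecting input before fixing the coins. Two insights of
\cite{Ko26b} remain essential: a simulated query can be checked against
the list of changed cells, and this list is cheap when shared among many
queries (see also \cite{KW20}). Measuring error by the expected size of
an intersection follows \Patrascu~\cite{Pat11} and Ko~\cite{Ko26d}. The
covering argument of \cite{Ko26d} also takes a union bound over cell
samples, as our Step~4 does. The greedy choice in that step, of sets that
are each at least half new, comes from the Disjointness bound of Babai,
Frankl and Simon \cite{BFS86}. Sampling cells by cutting memory into
groups and applying the pigeonhole principle is folklore.

We contribute two simplifications. A signed score, summed over a
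partition of the queries, replaces the random sample, the equalizing test
and the conditioning on acceptance. A union bound over tuples of
executions replaces the game and its information-theoretic analysis.

\subsection{Our results}

We reprove Theorems~1.1 and~1.2 of \cite{Ko26a}. Throughout, each query
may err with probability $1/16$, which includes the error $2^{-12}$
assumed there. Preprocessing is free; Section~\ref{sec:prelim} gives the
model.

\paragraph{Total work.}
The first bound concerns all probes of an interleaved sequence. No single
operation is required to be fast.

\begin{theorem}[Total work]\label{thm:total}
Let $w=\Theta(\log N)$, $m=N$ and $n=\lfloor N^{1/4}\rfloor$. There is one
distribution over $m$ query sets in $[N]$ and sequences of $n$ distinct
insertions, with a query after each, that forces every randomized data
structure with error at most $1/16$ to spend
$\Omega\big(n(\log N/\log\log N)^2\big)$ expected probes after
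preprocessing.
\end{theorem}

\paragraph{Update--query trade-off.}
The second bound concerns a single query that arrives after an
unannounced number of insertions.

\begin{theorem}[Amortized Disjointness]\label{thm:disj}
Let $w=\Theta(\log N)$ and $m=N$. Suppose a randomized data structure for
insert-only multiphase Disjointness over $[N]$ has error at most $1/16$,
amortized insertion time $1\le t_u=N^{o(1)}$ and expected query time
$t_q$. Then
\[
 t_q=\Omega\!\left(\left(\frac{\log N}{\log(t_uw)}\right)^2\right),
\]
and hence $\max(t_u,t_q)=\Omega\big((\log N/\log\log N)^2\big)$. The
guarantees are needed only for query sets of size
$\lfloor N^{1/4}\rfloor$ and distinct insertions.
\end{theorem}

Both follow from one trade-off between writes and query probes, valid for
every word size (Theorem~\ref{thm:main}).

\paragraph{Graph applications.}
The reductions in \cite[Section~4]{Ko26a} use these two theorems as black
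boxes. Our proof therefore also serves for the bounds given there on
directed reachability, subgraph connectivity and triangle detection.

\subsection{Proof overview}

In the main case, $\beta$ is polylogarithmic and
$r=\Theta(\log n/\log\beta)$. Suppose queries make far fewer than $r^2$
probes.

\paragraph{The Chronogram method.}
Stop at a random query, and call the set $Y$ of the last $s$ inserted
elements the \emph{window}. Cut the $\beta s$ most recently written cells
into $\beta^2$ equal groups. For a suitable $s$, the groups usually
contain everything written during the window, and the query usually
probes at most $r$ of them. Any $r$ groups can be recorded in $s$ bits.

Give each answer ``disjoint'' the score $\frac14-\frac ns|S_q\cap Y|$.
The error guarantee makes the expected score positive, and it is not used
again. Now classify the queries by the exact set of groups they probe.
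The classes form a partition, so one of them retains its share of the
score, although scores can be negative. The groups probed by this class,
with their contents, are the \emph{sample} of $Y$.

\paragraph{The counting argument.}
Suppose that $\Theta(n)$ high-scoring windows with little overlap have the
same sample. Query $q$ runs identically on all the windows whose chosen
class contains $q$, and the addresses of this one run identify those
windows. Let $W_q$ be their union. Positive scores mean that, on average,
$S_q$ meets $W_q$ much less than a random set would. Yet $W_q$ is
described by at most $r^2$ addresses, plus data shared by all $m$
queries. This is impossible for random query sets. Hence high-scoring
windows with a common sample overlap heavily. As there are few samples,
such windows are exponentially rare, which contradicts the bound on the
expected score.

\paragraph{Organization.}
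Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:proof}
contains the whole proof and relies on none of the results cited above.

% =====================================================================
\section{Preliminaries}\label{sec:prelim}
% =====================================================================

\paragraph{Notation.}
We write $[n]$ for $\{1,\dots,n\}$, $\log$ for the binary logarithm, and
$\vS$ for $(S_1,\dots,S_m)$.

\paragraph{Cell-probe model.}
We use the model of \cite{Ko26a}. Each cell has a $w$-bit address and
holds $w$ bits. A probe reads or writes one cell, and only probes after
preprocessing are charged. Operations use independent coins and share no
state except the memory. Thus, once its coins are fixed, an operation is
determined by its argument and the values it reads. On legal inputs, all
computations halt with probability one.

\paragraph{Multiphase Disjointness and error.}
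The data structure preprocesses $S_1,\dots,S_m\subseteq[N]$ and starts
with $X=\emptyset$. An insertion adds an element to $X$. Query $q$ should
answer ``disjoint'' if and only if $S_q\cap X=\emptyset$. Error at most
$\delta$ means that, whenever $\vS$ and the operation sequence are fixed,
each individual query is wrong with probability at most $\delta$.

\paragraph{Time.}
In Theorem~\ref{thm:total}, queries may write and their writes persist.
In Theorem~\ref{thm:disj}, the only query is the last operation. There,
for every fixed input and every $u$, the first $u$ insertions cost at most
$ut_u$ expected probes, and a query issued after them costs at most $t_q$
expected probes.

% =====================================================================
\section{Main proof}\label{sec:proof}
% =====================================================================

Step~1 shows that fast queries have positive expected score. Step~2 gives
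each high-scoring window a short sample. Step~3 proves a property of
random query sets, and Step~4 uses it to show that high-scoring windows
are rare.

\subsection{The hard distribution and parameters}\label{sec:dist}

Take the universe $[n]\times[n]$, and call $\{t\}\times[n]$ its $t$th
\emph{row}. Each $S_q$ consists of one uniform element from every row.
There are $n$ \emph{rounds}. Round $t$ inserts a uniform element $x_t$ of
row $t$ and then asks a uniform query $Q_t\in[m]$. All these choices are
independent.

\begin{theorem}[Writes versus query probes]\label{thm:main}
Let $n$ exceed a sufficiently large absolute constant, and let
$m\ge n^3$ and $a,w\ge1$. Put
\[
 \beta=\lceil aw\log n\rceil,\qquad
 r=\left\lfloor\frac{\log n}{8\log\beta}\right\rfloor .
\]
If a data structure with error at most $1/16$ makes at most $an$ expected
writes during the $n$ rounds, then its $n$ queries together make at least
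$nr^2/400$ expected probes.
\end{theorem}

Assume for contradiction that the queries make fewer probes. Then
$r\ge1$. The definitions give
\begin{equation}\label{eq:params}
 \beta\ge\log n,\qquad \beta^{8r}\le n,\qquad wr\le\beta/8 .
\end{equation}
A \emph{scale} is one of the $r$ numbers $s=\beta^{2i}$ with $i$ an
integer and $2r<i\le3r$. Every scale satisfies
\begin{equation}\label{eq:scale}
 \sqrt s\ge\beta^{2r+1}\ge\beta^3,\qquad
 \beta s\le\beta^{6r+1}\le n/2 .
\end{equation}

\subsection{Step 1: a scale with positive score}

Choose an integer $T$ uniformly from $(n/2,n]$, independently of the
entire execution. The \emph{selected query} is the query $Q=Q_T$ of round
$T$. Each value of $T$ has probability at most $2/n$, so the selected
query makes at most $r^2/200$ expected probes.

Just before the selected query, rank the cells written since
preprocessing by the time of their last write. The most recent has
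rank~$1$. For a scale $s$, define the \emph{groups}
\[
 G_h=\big\{\text{cells with rank in }
      \big((h-1)s/\beta,\;hs/\beta\big]\big\},\qquad h\in[\beta^2].
\]
Some groups may be short or empty. Define the \emph{window} and the
\emph{score} by
\[
 Y=\{x_{T-s+1},\dots,x_T\},\qquad
 f(q,Y)=\frac14-\frac ns\,|S_q\cap Y| .
\]
The selected query is \emph{good} if
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item it answers ``disjoint'';
\item it makes at most $r^2$ probes;
\item it probes at most $r$ groups; and
\item every cell written after round $T-s$ and before the selected query
      belongs to a group.
\end{enumerate}

\begin{lemma}[Expected score]\label{lem:score}
For some scale $s$, we have $\E[\good\cdot f(Q,Y)]\ge1/48$.
\end{lemma}

\begin{proof}
The groups other than $G_1$ occupy the ranks in $(s/\beta,\beta s]$.
These intervals are disjoint for the $r$ scales. We can therefore fix $s$
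so that the selected query makes at most $r/200$ expected probes to these
groups. A violation of (iii) needs at least $r$ such probes. By Markov's
inequality, (ii) and (iii) each fail with probability at most $1/200$.

A violation of (iv) needs more than $\beta s$ writes in rounds
$T-s+1,\dots,T$. Any given round lies in this range with probability at
most $2s/n$, independently of the execution. So the range contains at
most $2as$ expected writes, and (iv) fails with probability at most
$2a/\beta\le2/\log n$.

The correct answer is ``disjoint'' with probability at least $(1-1/n)^n$.
Since $15/(16e)>0.344$, for large $n$ we get
\[
 \Pr[\text{good}]\ge\frac{15}{16}\Big(1-\frac1n\Big)^n
   -\frac1{100}-\frac2{\log n}\ge\frac13 .
\]
For any fixed input and $T$ with $S_Q\cap Y\ne\emptyset$, the answer
``disjoint'' is wrong. The selected query is then good with probability
at most $1/16$ over the coins. Hence
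\[
 \E\big[\good\cdot|S_Q\cap Y|\big]\le\frac1{16}\,\E|S_Q\cap Y|
 =\frac{s}{16n},
\]
and $\E[\good\cdot f(Q,Y)]\ge\frac1{12}-\frac1{16}=\frac1{48}$.
\end{proof}

We use this scale from now on.

\subsection{Step 2: a sample by pigeonhole}

Fix a \emph{context}: the time $T$, the sets $\vS$, the insertions
$x_1,\dots,x_{T-s}$, the indices $Q_1,\dots,Q_{T-1}$, and all coins of
the data structure. We omit the null set of coins on which one of the
finitely many possible inputs fails to halt. Given the context, $Y$ has
one independent uniform element in each of its $s$ rows, and $Q$ is
uniform and independent of $Y$.

The context determines the memory $M_0$ after round $T-s$. The window $Y$
then determines the memory $M_Y$ just before the selected query, the
groups, and the set of indices $q$ for which the selected query would be
good. Call $Y$ \emph{rich} if
\[
 \sum_{q\text{ good for }Y}f(q,Y)\ge\frac m{100}.
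\]

Let $Y$ be rich. The \emph{type} of a good index $q$ is the set of all
$h$ such that query $q$ probes $G_h$. By (iii), a nonempty type is the
set of entries of a tuple in $[\beta^2]^r$. So there are at most
$\beta^{2r}+1\le\sqrt s$ types. We can therefore choose a type $\tau$
such that the set $P(Y)$ of good indices of type $\tau$ satisfies
\begin{equation}\label{eq:class}
 \sum_{q\in P(Y)}f(q,Y)\ge\frac{m}{100\sqrt s}.
\end{equation}
The \emph{sample} of $Y$ lists the groups $G_h$ with $h\in\tau$. Each is
given by the addresses of its cells and their contents in $M_Y$. Let
$Z(Y)$ be the set of addresses in all the other groups, so that
$|Z(Y)|\le\beta s\le n$.

A sample fits in $r$ lists of $s/\beta$ slots, where a slot is blank or
holds an address and a content. By \eqref{eq:params}, the number of
samples is at most
\begin{equation}\label{eq:samples}
 (2^{2w}+1)^{rs/\beta}\le2^{3wrs/\beta}\le2^s .
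\end{equation}

\begin{lemma}[One run serves all windows]\label{lem:run}
For every sample $\Psi$ there are a set $P\subseteq[m]$ and sets $A_q$
$(q\in P)$ of at most $r^2$ addresses such that every rich $Y$ with
sample $\Psi$ satisfies
\[
 P(Y)=\{q\in P: A_q\cap Z(Y)=\emptyset\}.
\]
\end{lemma}

\begin{proof}
Obtain a memory $M_\Psi$ from $M_0$ by writing in the contents listed in
$\Psi$. Run each query $q$ separately on $M_\Psi$, using the coins of the
selected query. Put $q$ in $P$ if the run answers ``disjoint'' within
$r^2$ probes and probes every group listed in $\Psi$. Let $A_q$ be the
set of addresses it probes.

Let $Y$ be rich with sample $\Psi$. Condition (iv) does not depend on the
query index, and it holds because some index is good for $Y$. Hence $M_Y$
and $M_\Psi$ agree outside $Z(Y)$. If the run of $q$ on either memory
avoids $Z(Y)$, then the two runs coincide, by induction on the probes.
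Finally, $q\in P(Y)$ means exactly that the run on $M_Y$ answers
``disjoint'' within $r^2$ probes, probes every listed group, and avoids
$Z(Y)$.
\end{proof}

\subsection{Step 3: a union bound for the query sets}

This step does not involve the data structure. Let
$k=\lfloor n/64\rfloor$. A \emph{configuration} consists of
\begin{itemize}[itemsep=0pt]
\item sets $Y_1,\dots,Y_k\subseteq[n]\times[n]$ and sets of addresses
      $Z_1,\dots,Z_k$, each of size at most $n$;
\item a set $P\subseteq[m]$ and, for each $q\in P$, a set $A_q$ of at
      most $r^2$ addresses.
\end{itemize}
For $q\in P$, let $W_q$ be the union of those $Y_j$ with
$A_q\cap Z_j=\emptyset$. Call $\vS$ \emph{typical} if every configuration
satisfies
\begin{equation}\label{eq:typical}
 \sum_{q\in P}\left(\frac{|W_q|}{2n}-|S_q\cap W_q|\right)\le m\beta^2 .
\end{equation}

\begin{lemma}[Random sets are typical]\label{lem:typical}
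The family $\vS$ is typical with probability at least $1-2^{-m}$.
\end{lemma}

\begin{proof}
Fix a configuration. The sum $L=\sum_{q\in P}|S_q\cap W_q|$ has mean
$\mu=\sum_{q\in P}|W_q|/n$. It is a sum of independent indicators, one
for each $q\in P$ and each row. An indicator $I$ of mean $p$ has
$\E[2^{-I}]=1-p/2\le2^{-p/2}$, so $\E[2^{\mu/2-L}]\le1$. The left side of
\eqref{eq:typical} is $\mu/2-L$. By Markov's inequality,
\eqref{eq:typical} fails with probability at most $2^{-m\beta^2}$.

By \eqref{eq:params}, $w\le n^{1/8}$ and $wr^2\le\beta^2/64$. The number
of choices for all the $Y_j$ and $Z_j$ is therefore at most
\[
 \big((n^2+1)(2^w+1)\big)^{nk}\le2^{n^3}\le2^m .
\]
The number of choices for $P$ and the $A_q$ is at most
$2^m(2^w+1)^{r^2m}\le2^{m(1+\beta^2/32)}$. So there are at most
$2^{m(2+\beta^2/32)}\le2^{m(\beta^2-1)}$ configurations, and the union
bound finishes the proof.
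\end{proof}

\subsection{Step 4: rich windows are rare}

\begin{lemma}[Few rich windows]\label{lem:rare}
In every context with typical $\vS$, the window $Y$ is rich with
probability at most $2^{-s}$.
\end{lemma}

\begin{proof}
Fix a sample $\Psi$. For as long as possible, choose rich windows
$Y_1,Y_2,\dots$ with sample $\Psi$, each having at least $s/2$ elements
outside the union of its predecessors. We claim that fewer than $k$
windows are chosen.

Otherwise, form a configuration from $Y_1,\dots,Y_k$, the sets
$Z_j=Z(Y_j)$, and the sets $P$ and $A_q$ of Lemma~\ref{lem:run}. By that
lemma, $W_q=\bigcup_{j\in J_q}Y_j$, where
$J_q=\{j\in[k]:q\in P(Y_j)\}$. The new elements of different windows are
disjoint, so $|W_q|\ge|J_q|s/2$. Also
$|S_q\cap W_q|\le\sum_{j\in J_q}|S_q\cap Y_j|$. Now \eqref{eq:typical}
and \eqref{eq:class} give
\[
 m\beta^2
 \ge\sum_{q\in P}\sum_{j\in J_q}\Big(\frac s{4n}-|S_q\cap Y_j|\Big)
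 =\frac sn\sum_{j=1}^k\sum_{q\in P(Y_j)}f(q,Y_j)
 \ge\frac kn\cdot\frac{m\sqrt s}{100}
 \ge\frac{m\beta^3}{10^4}.
\]
The last step uses $k\ge n/100$ and \eqref{eq:scale}. Since
$\beta\ge\log n$, this is false for large $n$, and the claim follows.

Let $V_\Psi$ be the union of the chosen windows. By the claim, it has at
most $n/64$ elements in each row. Since no further window could be
chosen, every rich window with sample $\Psi$ has more than $s/2$ elements
in $V_\Psi$. For a random window $Y$, a union bound over subsets of its
$s$ rows gives
\[
 \Pr\big[\,|Y\cap V_\Psi|>s/2\,\big]\le2^s\cdot64^{-s/2}=4^{-s}.
\]
Summing over the at most $2^s$ samples in \eqref{eq:samples} proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given the context and $Y$, the average of $\good\cdot f(Q,Y)$ over $Q$ is
at most $1/4$, and it is below $1/100$ unless $Y$ is rich. By
Lemmas~\ref{lem:typical} and~\ref{lem:rare},
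\[
 \E[\good\cdot f(Q,Y)]\le\frac1{100}+\frac{2^{-m}+2^{-s}}4<\frac1{48}.
\]
This contradicts Lemma~\ref{lem:score}.
\end{proof}

\subsection{Completing the dynamic bounds}

\begin{proof}[Proof of Theorems~\ref{thm:total} and~\ref{thm:disj}]
Use the distribution of Section~\ref{sec:dist} with
$n=\lfloor N^{1/4}\rfloor$ and $m=N$, viewing $[n]\times[n]$ as a subset
of $[N]$. It does not depend on the data structure. Its query sets have
$n$ elements, and its insertions are distinct.

\emph{Total work.}
If the expected number of probes exceeds $n\log^2N$, we are done.
Otherwise Theorem~\ref{thm:main} applies with $a=\log^2N$. Then
$r=\Theta(\log N/\log\log N)$, and the queries alone make $\Omega(nr^2)$
expected probes.

\emph{Update--query trade-off.}
Change the query algorithm so that it keeps its writes in local scratch
space, consults that space on later reads, and discards it on returning.
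Its answer is unchanged and its cost does not increase. Queries now leave
the memory intact, so we can run all $n$ rounds. The query of round $t$
behaves like a final query after $t$ insertions, which is legal because
the number of insertions is unannounced. It therefore has error at most
$1/16$ and expected cost at most $t_q$.

All writes come from insertions, so Theorem~\ref{thm:main} applies with
$a=t_u$ and gives $t_q\ge r^2/400$. Here
$\log\beta=\Theta(\log(t_uw))=o(\log N)$, so
$r=\Theta(\log N/\log(t_uw))$, as required. Finally, either
$t_u\ge\log^2N$ or $\log(t_uw)=O(\log\log N)$. In both cases the bound on
$\max(t_u,t_q)$ follows.
\end{proof}

\section*{AI methodology}
The proof and the text were produced by Claude, an AI model. They have
not been refereed or formally verified.

\end{document}
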